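\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Oriented Paths and Trees in Digraphs:\\ Rosenfeld's Conjecture beyond Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El Sahili conjectured that every $n$-chromatic digraph contains every oriented path of order $n\geq 8$. This would extend both the Gallai--Roy theorem and Rosenfeld's path conjecture for tournaments. We prove that chromatic number $n+(t-1)^2$ suffices for every path with $t$ blocks. We also prove that every digraph with stability number $\alpha$ and at least $(1+o(1))\alpha n$ vertices contains every oriented path of order $n$, and every oriented tree of order $n$ with bounded degree. The error term does not depend on $\alpha$, and the bound is asymptotically best possible for each $\alpha$.
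\end{abstract}

\section{Introduction}
Rosenfeld conjectured that a large tournament contains all oriented Hamiltonian paths and all non-directed Hamiltonian cycles. Thomason \cite{T} proved both statements. The small exceptions were determined by Havet and Thomass\'e \cite{HT} for paths and by El Zein \cite{Z} for cycles. For directed paths the host need not be a tournament: by the theorem of Gallai \cite{G} and Roy \cite{R}, every $n$-chromatic digraph has a directed path of order $n$. In particular, so does every digraph with stability number $\alpha$ and more than $\alpha(n-1)$ vertices. In 2015, El Sahili (see \cite{Ta}) conjectured that for $n\geq 8$ every $n$-chromatic digraph contains every oriented path of order $n$.

For paths with two blocks, El Sahili and Kouider \cite{EK} obtained the bound $n+1$, and Addario-Berry, Havet and Thomass\'e \cite{AHT} proved the conjecture. For $t$ blocks, El Joubbeh and Ghazal \cite{EG} gave a bound of order $t^2n$, and Bessy, Gon\c{c}alves and Reinald \cite{BGR} obtained $(t-1)(n-3)+3$. For all oriented trees, Burr's bound $(n-1)^2$ \cite{B} has been lowered to $O(n\log n)$ by Fan, Lu and Chen \cite{FLC}. In terms of the stability number, Lu and Chen \cite{LC} answered a question of Buci\'c, Letzter and Sudakov \cite{BLS} by showing that $24\alpha n$ vertices force every oriented tree of order $n$. When $\alpha=1$, K\"uhn, Mycroft and Osthus \cite{KMO} used the regularity lemma to show that $(1+o(1))n$ vertices suffice for trees of bounded degree, and Benford and Montgomery \cite{BM} showed that $n+O(\ell)$ suffice for trees with $\ell$ leaves.

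Here we obtain the optimal leading constant in three cases. A digraph $D$ with stability number $\alpha$ contains
\begin{itemize}
\item[(i)] every oriented path of order $n$ with $t$ blocks, if $\chi(D)\geq n+(t-1)^2$;
\item[(ii)] every oriented tree of order $n$ with $\ell$ leaves, if $|D|\geq\alpha\bigl(n+C\sqrt n\log^2n+C\ell\log n\bigr)$;
\item[(iii)] every oriented tree of order $n$ and maximum degree at most $\Delta$, if $|D|\geq\alpha\bigl(n+C_\Delta n^{1-c_\Delta}\bigr)$.
\end{itemize}
The constant $C$ is absolute, and $C_\Delta,c_\Delta>0$ depend only on $\Delta$. Statement (i) proves El Sahili's conjecture up to an additive constant for each fixed number of blocks, and asymptotically when $t=o(\sqrt n)$. Statement (ii) applies to all oriented paths, with $|D|/\alpha$ in place of the chromatic number. Statement (iii) extends the theorem of K\"uhn, Mycroft and Osthus to every stability number, without the regularity lemma. The exact conjecture remains open.

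Since deleting one of two opposite arcs changes neither $\chi$ nor $\alpha$, we assume that digraphs have no loops and no opposite arcs. We identify a set $X$ of vertices with the subdigraph it induces. Its \textit{Hall ratio} $\rho(X)$ is the maximum of $|Y|/\alpha(Y)$ over the non-empty sets $Y\subseteq X$, and $\rho(\emptyset)=0$. Thus $|D|/\alpha(D)\leq\rho(D)\leq\chi(D)$. Logarithms are natural.

A \textit{$+$-neighbor} is an outneighbor and a \textit{$-$-neighbor} is an inneighbor. For $\sigma\in\{+,-\}$, a set $A\subseteq X$ \textit{$\sigma$-absorbs} $X$ if every vertex of $X\sm A$ has a $\sigma$-neighbor in $A$. A \textit{word} is a sequence $w=w_1\dots w_m$ of signs, and $\sigma^b$ denotes $b$ copies of $\sigma$. A \textit{$w$-path} is a path $x_0\dots x_m$ in which $x_i$ is a $w_i$-neighbor of $x_{i-1}$ for each $i$. Its \textit{origin} is $x_0$ and its \textit{end} is $x_m$. A \textit{block} is a maximal directed subpath. We write $xP$ for the path obtained by putting a new vertex $x$ in front of $P$.

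\section{Preliminary study}
We construct paths from the end towards the origin, deleting vertices as we go. Embeddings through successively deleted absorbing sets appear in \cite{AHLRT,N,FLC}, and maximal acyclic sets are used for this purpose in \cite{BGR}. The point of our first three lemmas is to let a path keep a few vertices that have not been deleted.

We begin with a variant of the two-pass argument behind the theorem of Chv\'atal and Lov\'asz \cite{CL}. That theorem, which we also use, says that every digraph has a stable set that each vertex can reach by a directed path of length at most two.

\begin{lemma}\label{twopass}
Let $X$ be acyclic, let $\sigma$ be a sign, and for each $x\in X$ let $P_x$ be a path with origin $x$, not necessarily inside $X$. There is a stable set $K\subseteq X$ such that each $x\in X\sm K$ satisfies one of the following:
\begin{itemize}
\item[(a)] $P_x$ meets $K$;
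\item[(b)] $x$ has a $\sigma$-neighbor $y\in X$ such that $x\notin P_y$ and $P_y$ meets $K$.
\end{itemize}
\end{lemma}
\begin{proof}
Order $X$ so that each vertex comes after its $\sigma$-neighbors. Going through $X$ in this order, put $x$ in a set $Y$ unless it has a $\sigma$-neighbor $y\in Y$ with $x\notin P_y$. Going through $Y$ in the reverse order, put $y$ in $K$ unless it is a $\sigma$-neighbor of some $z\in K$. Then $K$ is stable. If $y$ was rejected because of $z$, then $z\in P_y$, since $z\in Y$. Hence $P_y$ meets $K$ for every $y\in Y$. So (a) holds on $Y\sm K$ and (b) holds on $X\sm Y$.
\end{proof}

Given a set $R$, the \textit{conflicts} of a path are its vertices in $R$ other than its origin. For $X\subseteq R$, a path is \textit{$(R,X,r)$-good} if it has at most $r$ conflicts and they all lie in $X$.

\begin{lemma}\label{slide}
Let $X\subseteq R$ with $X$ acyclic, and let $u$ be a word. Suppose that every vertex of $R$ is the origin of an $(R,X,r)$-good $u$-path. Let $\sigma$ be a sign and $b\geq0$. One can delete $b+r$ stable sets from $R$ so that the remaining set $R'$ is $\sigma$-absorbed by an acyclic set $X'\supseteq X\cap R'$, each vertex of which is the origin of an $(R',X',r)$-good $\sigma^bu$-path.
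\end{lemma}
\begin{proof}
To \textit{complete} $X$ means to add to it, as long as possible, a vertex of $R\sm X$ with no $\sigma$-neighbor in the current set $X$. The result is acyclic and $\sigma$-absorbs $R$. We begin by completing $X$.

Throughout, each $x\in X$ carries an $(R,X,r)$-good $\sigma^{l(x)}u$-path $P_x$ with origin $x$, where $0\leq l(x)\leq b$. Initially $l(x)=0$. We call $x$ \textit{unfinished} if $l(x)<b$. Its \textit{weight} is $l(x)$ minus the number of conflicts of $P_x$.

In one round, apply Lemma \ref{twopass} to the unfinished vertices, delete the resulting set $K$ from $R$ and from $X$, and complete $X$. Update the paths simultaneously as follows.
\begin{itemize}
\item A finished vertex keeps its path.
\item An unfinished vertex satisfying (a) keeps its path, which loses a conflict.
\item Any other unfinished vertex $x\notin K$ takes the path $xP_y$ given by (b). The vertex $y$ may become a conflict, but some vertex of $P_y$ has left $R$. So $xP_y$ has no more conflicts than $P_y$ had.
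\item A vertex $x$ added by the completion had a $\sigma$-neighbor $y$ in the old set $X$, and necessarily $y\in K$. As $P_y$ was good, $x\notin P_y$. We give $x$ the path $xP_y$, which again has no more conflicts than $P_y$ had.
\end{itemize}
All these paths are good for the new sets. In the last two cases $y$ was unfinished, so $l(x)\leq b$. In the last three cases the weight of $x$ exceeds the old weight of some unfinished vertex.

Weights are initially at least $-r$. After $b+r$ rounds, an unfinished vertex would therefore have weight at least $b$. This is impossible, since its weight is at most $l(x)<b$.
\end{proof}

\begin{lemma}\label{block}
Under the hypotheses of Lemma \ref{slide}, let $b\geq1$. One can delete $b+2r$ stable sets $K_1,K_2,\dots$ from $R$ so that the remaining set $R^*$ has an acyclic subset $X^*$ with the following property: every vertex of $R^*$ is the origin of an $(R^*,X^*,r+1)$-good $\sigma^bu$-path.

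If $r=0$ and $u$ is empty, the last $b-1$ vertices of each of these paths lie in $K_{b-1},\dots,K_1$, in this order.
\end{lemma}
\begin{proof}
Apply Lemma \ref{slide} with $b-1$ in place of $b$, obtaining $R'$, $X'$ and paths $P_y$ for $y\in X'$. These paths avoid $R'\sm X'$. Each $x\in R'\sm X'$ has a $\sigma$-neighbor $y\in X'$, and $xP_y$ is an $(R',X',r+1)$-good $\sigma^bu$-path.

Now apply Lemma \ref{slide} in the digraph $D-(R'\sm X')$, with both sets equal to $X'$, with the word $\sigma^{b-1}u$ and with one new sign. This deletes $1+r$ stable sets from $X'$. Every vertex of the remaining set $X^*$ is the origin of an $(X^*,X^*,r)$-good $\sigma^bu$-path avoiding $R'\sm X'$. Take $R^*=(R'\sm X')\cup X^*$.

If $r=0$, case (a) never occurs, and $y\in K$ in case (b). So if $u$ is also empty, then after round $i$ of the first application every path has the form $xz_i\dots z_1$ with $z_j\in K_j$. This gives the last assertion.
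\end{proof}

We turn to the stability number. By Tur\'an's theorem,
\begin{equation}\label{turan}
\text{a set $X$ with $\alpha(X)\leq a$ spans at least }\frac{|X|}{2}\Bigl(\frac{|X|}{a}-1\Bigr)\text{ arcs.}
\end{equation}
In the next two lemmas we assume that
\begin{equation}\label{standing}
n\geq2,\qquad\rho(D)\leq n^2,\qquad\lambda=4\log n+2.
\end{equation}
The first is the usual greedy bound for dominating sets.

\begin{lemma}\label{absorb}
For each sign $\sigma$, every set $X$ is $\sigma$-absorbed by a subset of size at most $\lambda\alpha(X)$.
\end{lemma}
\begin{proof}
Let $a=\alpha(X)\geq1$. By \eqref{turan}, among any $m$ vertices of $X$ some vertex is a $\sigma$-neighbor of at least $(m/a-1)/2$ others. Select it and discard it together with those others. This discards at least $m/(2a)$ vertices. Since $|X|\leq n^2a$, at most $a$ vertices remain after $\lceil4a\log n\rceil$ steps. Select these too.
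\end{proof}

\begin{definition}
A vertex $x\in X$ is \textit{$L$-robust in $X$} if, for every rooted oriented tree $Q$ with at most $L$ arcs and every set $U$ of at most $L$ vertices other than $x$, there is a copy of $Q$ in $X\sm U$ with root $x$.
\end{definition}

A vertex that is $L$-robust in $X$ is $L$-robust in every superset of $X$. An argument similar to the next one, with weights, is used in \cite{LC}.

\begin{lemma}\label{robust}
At most $4L\lambda\alpha(X)$ vertices of $X$ are not $L$-robust in $X$.
\end{lemma}
\begin{proof}
Suppose that there are more. From the set of these vertices, successively delete sets $A_1,\dots,A_{2L}$ of size at most $2\lambda\alpha(X)$, each absorbing the current set for both signs. Some vertex $x$ remains. Given $Q$ and $U$, at least $L$ of the sets $A_i$ avoid $U$. Map the root to $x$, and map the other vertices of $Q$, parents first, into distinct such sets in decreasing order of index. This is possible because $x$, and every vertex of $A_j$ with $j>i$, has neighbors of both signs in $A_i$. So $x$ is $L$-robust, a contradiction.
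\end{proof}

The last three lemmas show that, whatever the orientation, almost all vertices can be led in at most three steps to a set of about $\alpha$ vertices.

\begin{lemma}\label{prefix}
Suppose that each $y\in Z$ is the origin of a path $P_y$ of order at most three, and let $\sigma$ be a sign. Then all but at most $5\alpha(Z)$ vertices $x\in Z$ have a $\sigma$-neighbor $y\in Z$ with $x\notin P_y$.
\end{lemma}
\begin{proof}
Let $B$ be the set of exceptions. Each $y\in B$ is a $\sigma$-neighbor of at most two vertices of $B$, since these lie on $P_y$. So every $B'\subseteq B$ spans at most $2|B'|$ arcs. Hence $B$ is $4$-degenerate, and therefore $5$-colorable.
\end{proof}

\begin{lemma}\label{trianglefree}
Let $L\geq2$, and let $Z$ be a set with no transitive triangle and with $\alpha(Z)\leq\alpha$. There is a set $H\subseteq Z$ with $|H|\leq36\alpha/L$ such that all but at most $L\alpha$ vertices of $Z\sm H$ are origins of $(-+)$-paths in $Z$ ending in $H$.
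\end{lemma}
\begin{proof}
Suppose that $|Z|\geq L\alpha$; otherwise take $H=\emptyset$. By \eqref{turan}, $Z$ spans at least $|Z|^2/(4\alpha)$ arcs. Outneighborhoods in $Z$ are stable, so $\alpha\geq L/4$.

For $v\in Z$, let $B(v)$ be the set of vertices of $Z$ that have a common inneighbor with $v$ in $Z$, and let $\beta=\max_v|B(v)|$. If $v\to v'$, then $N_Z^+(v)\subseteq B(v')$. In particular $d_Z^+(v)\leq\beta$. As there is no transitive triangle, $N_Z^+(v)\cap B(v)=\emptyset$.

Mark each vertex independently with probability $p=1/(4\beta)$. The vertices $v$ with exactly one marked outneighbor and no marked vertex in $B(v)$ form a stable set. Taking expectations,
\[
\alpha\geq\sum_{v\in Z}d_Z^+(v)\,p(1-p)^{2\beta}\geq\frac{|Z|^2}{4\alpha}\cdot\frac1{8\beta}.
\]
So some vertex $h$ has $|B(h)|\geq|Z|^2/(32\alpha^2)$. Every other vertex of $B(h)$ is the origin of a $(-+)$-path ending at $h$.

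Put $h$ in $H$, delete $B(h)$ from $Z$, and repeat while $|Z|\geq L\alpha$. Between consecutive steps $1/|Z|$ grows by at least $1/(32\alpha^2)$, and at the start of each step it is at most $1/(L\alpha)$. Hence $|H|\leq32\alpha/L+1\leq36\alpha/L$.
\end{proof}

\begin{lemma}\label{merge}
Let $L\geq2$, let $\alpha(X)\leq\alpha$, and let $w$ be a word of length three. There are a prefix $w'$ of $w$, of length two or three, and a set $H\subseteq X$ with $|H|\leq(1+36/L)\alpha$, such that all but $O(L\alpha)$ vertices of $X$ are origins of $w'$-paths in $X$ ending in $H$.
\end{lemma}
\begin{proof}
\textbf{Case 1}: $w=\sigma\sigma\tau$ or $w=\tau\sigma\sigma$. The theorem of Chv\'atal and Lov\'asz gives a stable set $H$ such that every other vertex is the origin of a $\sigma$-path or a $\sigma\sigma$-path ending in $H$. Applying Lemma \ref{prefix} to the origins of $\sigma$-paths, we see that all but $6\alpha$ vertices are origins of $\sigma\sigma$-paths ending in $H$. By a second application, all but $11\alpha$ vertices are origins of $\tau\sigma\sigma$-paths ending in $H$.

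\textbf{Case 2}: $w$ alternates. By duality we may take $w=(+-+)$. Let $M$ be the set of vertices $b$ for which $X$ contains a transitive triangle $a\to b\to c$, $a\to c$. Take a maximal stable set $I$ of $M$ and fix one such triangle for each $b\in I$. Let $H_1$ be the set of the sinks $c$ of these triangles.

A vertex $x\in M$ on none of the fixed triangles is adjacent to some $b\in I$. If $x\to b$, then $xbac$ is a $w$-path. If $b\to x$, then $xbc$ is a $(-+)$-path. The set $X\sm M$ has no transitive triangle, so Lemma \ref{trianglefree} gives a set $H_2$ for it. Put $H=H_1\cup H_2$. All but $O(L\alpha)$ vertices are now origins of $w$-paths or of $(-+)$-paths ending in $H$. Apply Lemma \ref{prefix} to the origins of the second kind.
\end{proof}

\section{Main result}
The bound in terms of the chromatic number follows from Lemmas \ref{slide} and \ref{block}.

\begin{theorem}\label{chromatic}
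Every digraph with chromatic number at least $n+(t-1)^2$ contains every oriented path of order $n$ with $t$ blocks.
\end{theorem}
\begin{proof}
Let $b_1,\dots,b_t$ be the lengths of the blocks, listed from the end of the path. Start with $R=V(D)$, $X=\emptyset$ and the empty word. For $i=1,\dots,t-1$, apply Lemma \ref{block} to the $i$th block with $r=i-1$. Then apply Lemma \ref{slide} to the last block with $r=t-1$. The number of deleted stable sets is
\[
\sum_{i=1}^{t-1}\bigl(b_i+2(i-1)\bigr)+b_t+(t-1)=n-1+(t-1)^2<\chi(D).
\]
So the final set $R'$ is non-empty, and so is the set $X'$ that absorbs it. Any vertex of $X'$ is the origin of the required path.
\end{proof}

Before treating the stability number, we outline the argument. We cut the tree into pieces. For a piece with $e$ arcs we set aside about $\alpha e$ vertices, so that the piece can be attached at any robust vertex of what remains. This lowers the Hall ratio by about $e$. Each of the first six steps of a piece costs $O(\alpha\log n)$ vertices, but after these steps about $\alpha$ copies of the rest are enough. So it suffices to cut the tree into few pieces, none of which branches in its first six steps.

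A word $w_1\dots w_m$ is \textit{admissible} if $w_2\neq w_3$ or $w_2=\dots=w_m$. The second alternative includes all words of length at most two. Prefixes of admissible words are admissible. Every word is a concatenation of at most two admissible words: if there is a least $p\geq2$ with $w_p\neq w_{p+1}$, cut just before $w_{p-1}$.

\begin{definition}
Let $L\geq3$ be an integer. An \textit{$L$-piece} is an oriented tree $Q$ with a distinguished $w$-path $q_0\dots q_m$, called its \textit{spine}, such that $w$ is admissible, $1\leq m\leq L$, and one of the following holds:
\begin{itemize}
\item $Q$ is equal to its spine;
\item $m\geq7$, $Q$ has at most $\sqrt L$ arcs, and $q_0,\dots,q_6$ have no neighbors off the spine.
\end{itemize}
The \textit{origin} of $Q$ is $q_0$. An \textit{$L$-decomposition} of a tree is a sequence of $L$-pieces whose union is the tree, such that each piece after the first meets the earlier ones only in its origin, and this origin lies on an earlier spine.
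\end{definition}

\begin{lemma}\label{piece}
There is an absolute constant $C_0$ with the following property. Assume \eqref{standing}, let $Q$ be an $L$-piece with $e$ arcs, and let $W$ be a non-empty set with $\rho(W)=\rho$. Then there is $W'\subseteq W$ with
\[
\rho(W')\geq\rho-e-C_0\Bigl(\lambda+\frac{eL\lambda^2}{\rho}\Bigr)
\]
such that every vertex that is $L$-robust in $W'$ is the origin of a copy of $Q$ whose other vertices lie in $W\sm W'$ and whose spine vertices are $L$-robust in $W$.
\end{lemma}
\begin{proof}
Passing to a subset, we may assume that $|W|=\rho\alpha$, where $\alpha=\alpha(W)$. For a stable set $I\subseteq W$, let $N[I]$ consist of $I$ and its neighbors in $W$. The set $W\sm N[I]$ has stability number at most $\alpha-|I|$, so it has at most $\rho(\alpha-|I|)$ vertices. Therefore
\begin{equation}\label{hall}
|N[I]|\geq\rho|I|.
\end{equation}

Let $R$ be the set of vertices that are $L$-robust in $W$, let $w=w_1\dots w_m$ be the word of the spine, and put $\eta=\lambda/L+L\lambda^2/\rho$. An \textit{$i$-tail} is a $w_{i+1}\dots w_m$-path in $R$. We regard its vertices as occupying the \textit{positions} $i,\dots,m$.

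\medskip
\noindent\textbf{Claim.} \textit{There is a set $S\subseteq R$ with $|S|\leq m(1+O(\eta))\alpha+O(\lambda\alpha)$ such that every vertex of $R\sm S$ is the origin of a $1$-tail with at most one other vertex outside $S$. These tails can be chosen so that, for each $i\geq7$, at most $(1+O(\eta))\alpha$ vertices occur in position $i$.}
\medskip

We first record a crude construction. Given $Y\subseteq R$, use Lemma \ref{absorb} to delete from $Y$ successively sets $B_m,\dots,B_2$ of size at most $\lambda\alpha(Y)$, where $B_i$ $w_i$-absorbs the current set. Every remaining vertex of $Y$ is the origin of a $1$-tail whose vertex in position $i\geq2$ lies in $B_i$. To prove the Claim we distinguish three cases.

\smallskip
\noindent\textbf{Case 1}: $m\leq6$. Apply the crude construction to $R$.

\smallskip
\noindent\textbf{Case 2}: $m\geq7$ and $w_2=\dots=w_m$. Apply Lemma \ref{block} inside $R$, with $X=\emptyset$, $r=0$, $b=m-1$ and the empty word. Let $S$ be the union of the $m-1$ deleted stable sets. The vertices in position $i\geq3$ lie in $K_{m+1-i}$.

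\smallskip
\noindent\textbf{Case 3}: $m\geq7$ and $w_2\neq w_3$. Let $F$ be the set of vertices that are $L$-robust in $R$. By Lemma \ref{robust}, $|W\sm F|\leq8L\lambda\alpha$. Apply Lemma \ref{merge} to $F$ and $w_5w_6w_7$, obtaining $w'$ and $H$. Let $G$ be the set of origins of $w'$-paths in $F$ ending in $H$. Then $|W\sm G|=O(L\lambda\alpha)$.

Choose a set $A_4$ of size at most $\lambda\alpha$ that $w_4$-absorbs $G$, and fix one such $w'$-path from each of its vertices. For each $h\in H$, divide the fixed paths ending at $h$ into as few groups as possible, each of at most $\lfloor L/3\rfloor$ paths. The total number of groups is at most
\[
|H|+\frac{\lambda\alpha}{\lfloor L/3\rfloor}\leq(1+O(\lambda/L))\alpha.
\]
A group uses at most $L$ vertices besides its end $h$. Since $h$ is $L$-robust in $R$, a single path from $h$ extends all paths of the group to $4$-tails. Let $S$ be the vertex set of all these $4$-tails. Each group contributes one vertex to each position $i\geq7$, and $|S|\leq m(1+O(\lambda/L))\alpha+O(\lambda\alpha)$.

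Next choose a set $A_3$ of size at most $\lambda\alpha$ that $w_3$-absorbs $G\sm S$. Add it to $S$, and let $G'$ be the resulting set $G\sm S$. Every vertex of $G'$ is the origin of both a $3$-tail and a $2$-tail whose other vertices lie in $S$. Also $|W\sm G'|=O(L\lambda\alpha)$, since $m\leq L$.

Partition $R\sm(S\cup G')$ into three sets. The vertices of $Y_2$ have a $w_3$-neighbor in $G'$. The vertices of $Y_1$ are the others that have a neighbor in $G'$; this is a $w_2$-neighbor, because $w_2\neq w_3$. The vertices of $Y_0$ have no neighbor in $G'$.
\begin{itemize}
\item Each vertex of $Y_1$ is the origin of a $1$-tail with at most one other vertex outside $S$.
\item Each vertex of $G'\cup Y_2$ is the origin of a $2$-tail with at most one other vertex outside $S$. Choose a set $A_2$ of size at most $\lambda\alpha$ that $w_2$-absorbs $G'\cup Y_2$, and add the $2$-tails of its vertices to $S$. This adds at most $2\lambda\alpha$ vertices, and gives the required $1$-tails for the remaining vertices of $G'\cup Y_2$.
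\item If $I\subseteq Y_0$ is stable, then $N[I]\subseteq W\sm G'$. So \eqref{hall} gives $\alpha(Y_0)=O(L\lambda\alpha/\rho)$. Apply the crude construction to $Y_0$ and add the sets $B_i$ to $S$. Each of them has $O(\eta\alpha)$ vertices.
\end{itemize}
The tails of the first two kinds end with one of the chosen $4$-tails. This proves the Claim.

\medskip
Choose a set $A_1$ of size at most $\lambda\alpha$ that $w_1$-absorbs $R\sm S$, and add the $1$-tails of its vertices to $S$. This adds at most $2\lambda\alpha$ vertices.

If $Q$ is not equal to its spine, then $e^2\leq L$, and we extend each of these $|A_1|$ tails to a copy of $Q-q_0$ as follows. Let $Q_i$ be the component containing $q_i$ after the arcs of the spine are deleted from $Q$. Consider $i=7,\dots,m$ in turn. Divide the tails into groups of size at most $e$, so that the tails of a group have the same vertex $z$ in position $i$. At most $(1+O(\eta))\alpha+\lambda\alpha/e$ groups are needed. The partial copies belonging to a group have at most $e^2\leq L$ vertices in all, and $z$ is $L$-robust in $W$. So $W$ contains a copy of $Q_i$ rooted at $z$ that meets these partial copies only in $z$. Attach it to all of them and add it to $S$. Altogether this adds at most $(e-m)(1+O(\eta))\alpha+\lambda\alpha$ vertices.

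Put $W'=W\sm S$. Since $e\leq L$, we have $e\eta\leq\lambda+eL\lambda^2/\rho$, and hence
\[
\rho(W')\geq\frac{|W|-|S|}{\alpha}\geq\rho-e-O\Bigl(\lambda+\frac{eL\lambda^2}{\rho}\Bigr).
\]
A vertex that is $L$-robust in $W'$ belongs to $R\sm S$, so it has a $w_1$-neighbor in $A_1$. Together with the copy of $Q-q_0$ starting at that neighbor, it forms the required copy of $Q$.
\end{proof}

\begin{lemma}\label{embed}
There is an absolute constant $C_1$ with the following property. If an oriented tree $T$ of order $n\geq2$ has an $L$-decomposition into $k$ pieces, then every digraph $D$ with
\[
\rho(D)\geq n+C_1(k\log n+L\log^3n)
\]
contains $T$.
\end{lemma}
\begin{proof}
If $\rho(D)>n^2$, then $\chi(D)>n^2$ and Burr's theorem \cite{B} applies. So assume \eqref{standing}. Let the pieces be $Q^1,\dots,Q^k$, let $Q^j$ have $e_j$ arcs, and put $s_j=e_1+\dots+e_j$. Define
\[
\rho_0=4L\lambda+1,\qquad\rho_j=\rho_{j-1}+e_j+C_0\Bigl(\lambda+\frac{e_jL\lambda^2}{s_j}\Bigr).
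\]
Then $\rho_j\geq s_j$. Since $\sum_je_j/s_j\leq1+\log n$, a suitable $C_1$ ensures that $\rho(D)\geq\rho_k$.

Put $W_k=V(D)$. For $j=k,\dots,1$, apply Lemma \ref{piece} to $Q^j$ and $W_j$, and call the resulting set $W_{j-1}$. By induction, $\rho(W_j)\geq\rho_j$ for all $j$. Lemma \ref{robust}, applied to a subset attaining $\rho(W_0)$, gives a vertex that is $L$-robust in $W_0$. Map the origin of $Q^1$ to it.

Now embed the pieces in order. When we reach $Q^j$, all vertices used so far lie in $W_{j-1}$, and the images of all earlier spine vertices are $L$-robust in $W_{j-1}$. In particular this holds for the origin of $Q^j$. Lemma \ref{piece} places the rest of $Q^j$ in $W_j\sm W_{j-1}$, and both properties then hold for $W_j$.
\end{proof}

\begin{theorem}\label{leaves}
There is an absolute constant $C$ such that every digraph $D$ with
\[
\rho(D)\geq n+C\sqrt n\log^2n+C\ell\log n
\]
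contains every oriented tree of order $n\geq2$ with $\ell$ leaves.
\end{theorem}
\begin{proof}
The tree is a union of $\ell-1$ paths, each of which, after the first, meets the earlier ones only in its origin. Cut them into at most $n/L+\ell$ paths of length at most $L$, and cut each of these into at most two paths with admissible words. This is an $L$-decomposition. Apply Lemma \ref{embed} with $L=\max\{3,\lceil\sqrt n/\log n\rceil\}$.
\end{proof}

\begin{theorem}\label{degree}
For every $\Delta\geq2$ there are $C_\Delta,c_\Delta>0$ such that every digraph $D$ with
\[
\rho(D)\geq n+C_\Delta n^{1-c_\Delta}
\]
contains every oriented tree of order $n$ and maximum degree at most $\Delta$.
\end{theorem}
\begin{proof}
In this proof, implicit constants depend on $\Delta$. By Burr's theorem we may assume that $n$ is large. Put $s=\lceil n^{1/5}\rceil$ and $L=(2\Delta s^2)^2$. Root the tree $T$, and count each vertex among its own descendants. The \textit{branch} of a non-root vertex $x$ consists of the subtree on the descendants of $x$ and the arc joining $x$ to its parent. We say that it \textit{hangs} at the parent. Its \textit{size} is its number of arcs, and it is \textit{small} if its size is at most $s$.

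Put $\gamma=(2\Delta)^{-12}$, and choose $\theta\in(0,1)$ so close to $1$ that
\[
\kappa=(12\Delta)^{1-\theta}(1-\gamma)^\theta<1.
\]
Let $C'=\max\{1/\gamma,\,2/(1-\kappa)\}$. We show by induction that a small branch of size $p$ has an $L$-decomposition into at most $C'p^\theta$ pieces, starting at the vertex where it hangs.

If $p<1/\gamma$, use single arcs. Otherwise let it be the branch of $x_1$, hanging at $x_0$. For $j\leq12$, let $x_{j+1}$ be a child of $x_j$ with the most descendants. Then $x_j$ has at least $p/(2\Delta)^{j-1}$ descendants, so these vertices exist. Split the word of $x_0\dots x_{13}$ into at most two admissible words. One of them has length at least seven. So for some $i\leq13$, the path $x_0\dots x_i$ consists of one or two paths with admissible words, the last of which has length exactly seven. Take these paths as spines, and add all descendants of $x_i$ to the last piece.

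What remains is a set of at most $12\Delta$ branches, hanging at $x_1,\dots,x_{i-1}$, of total size at most $(1-\gamma)p$. By induction and the concavity of $y\mapsto y^\theta$, the number of pieces is at most $2+\kappa C'p^\theta\leq C'p^\theta$, as required.

The vertices with more than $s$ descendants form a subtree $T^*$ containing the root. At most $n/s$ of its vertices have no child in $T^*$, since their sets of descendants in $T$ are disjoint. As in Theorem \ref{leaves}, starting at the root, cut $T^*$ into $O(n/s)$ spines of length at most $s$ with admissible words. To each spine add all small branches hanging at its vertices in positions at least seven. The resulting pieces have at most $s+\Delta s^2\leq\sqrt L$ arcs.

There remain $O(n/s)$ small branches, all hanging at spine vertices, and we decompose them as above. This gives an $L$-decomposition of $T$ into $O(ns^{\theta-1})$ pieces. By Lemma \ref{embed}, it suffices that
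\[
\rho(D)\geq n+O\bigl(n^{1-(1-\theta)/5}\log n+n^{4/5}\log^3n\bigr).
\]
So we may take $c_\Delta=(1-\theta)/6$.
\end{proof}

Since $\rho(D)\geq|D|/\alpha(D)$, Theorems \ref{leaves} and \ref{degree} give statements (ii) and (iii) of the introduction. They also give an asymptotic oriented version of Chv\'atal's theorem \cite{C} that the Ramsey number of a tree of order $n$ against $K_{\alpha+1}$ is $\alpha(n-1)+1$.

\begin{corollary}
Let $T$ be an oriented tree of order $n$ with bounded maximum degree, or with $o(n/\log n)$ leaves. Let $N$ be the least integer such that every digraph of order $N$ contains $T$ or a stable set of size $\alpha+1$. Then $N=(1+o(1))\alpha n$ as $n\to\infty$, uniformly in $\alpha\geq1$.
\end{corollary}
\begin{proof}
Theorems \ref{leaves} and \ref{degree} give the upper bound. For the lower bound, take $\alpha$ disjoint tournaments of order $n-1$.
\end{proof}

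\begin{remark}
Some condition on $T$ is necessary, since regular tournaments of order $2n-3$ contain no out-star of order $n$. The corollary also fails for non-directed cycles, in contrast with the case of tournaments \cite{T,Z}. Take five transitive tournaments $V_1,\dots,V_5$ of order $\lfloor(n-1)/2\rfloor$, with $V_1\to V_2\to V_3\leftarrow V_4\to V_5\leftarrow V_1$ and no other arcs between them. This digraph has stability number $2$ and about $5n/2$ vertices. Each directed path of order $n$ starts in $V_1$ and ends in $V_3$, so its origin and its end are not adjacent. Hence the digraph does not contain the cycle with two blocks of lengths $n-1$ and $1$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AHLRT} L. Addario-Berry, F. Havet, C. Linhares Sales, B. Reed and S. Thomass\'e, Oriented trees in digraphs, \textit{Discrete Math.} 313 (2013), 967--974.
\bibitem{AHT} L. Addario-Berry, F. Havet and S. Thomass\'e, Paths with two blocks in $n$-chromatic digraphs, \textit{J. Combin. Theory Ser. B} 97 (2007), 620--626.
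\bibitem{BM} A. Benford and R. Montgomery, Trees with few leaves in tournaments, \textit{J. Combin. Theory Ser. B} 155 (2022), 141--170.
\bibitem{BGR} S. Bessy, D. Gon\c{c}alves and A. Reinald, Oriented trees in $O(k\sqrt k)$-chromatic digraphs, a subquadratic bound for Burr's conjecture, in \textit{Graph-Theoretic Concepts in Computer Science (WG 2024)}, Springer, 2025.
\bibitem{BLS} M. Buci\'c, S. Letzter and B. Sudakov, Directed Ramsey number for trees, \textit{J. Combin. Theory Ser. B} 137 (2019), 145--177.
\bibitem{B} S. A. Burr, Subtrees of directed graphs and hypergraphs, \textit{Congr. Numer.} 28 (1980), 227--239.
\bibitem{C} V. Chv\'atal, Tree-complete graph Ramsey numbers, \textit{J. Graph Theory} 1 (1977), 93.
\bibitem{CL} V. Chv\'atal and L. Lov\'asz, Every directed graph has a semi-kernel, in \textit{Hypergraph Seminar}, Lecture Notes in Math. 411, Springer, 1974, 175.
\bibitem{EG} M. El Joubbeh and S. Ghazal, Existence of paths with $t$ blocks in $k(t)$-chromatic digraph, \textit{Discrete Appl. Math.} (2024).
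\bibitem{EK} A. El Sahili and M. Kouider, About paths with two blocks, \textit{J. Graph Theory} 55 (2007), 221--226.
\bibitem{Z} A. El Zein, Oriented Hamiltonian cycles in tournaments: a proof of Rosenfeld's conjecture, arXiv preprint, 2022.
\bibitem{FLC} L. Fan, J. Lu and Y. Chen, A near-linear upper bound for Burr's conjecture, arXiv:2609.18175.
\bibitem{G} T. Gallai, On directed paths and circuits, in \textit{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 115--118.
\bibitem{HT} F. Havet and S. Thomass\'e, Oriented Hamiltonian paths in tournaments: a proof of Rosenfeld's conjecture, \textit{J. Combin. Theory Ser. B} 78 (2000), 243--273.
\bibitem{KMO} D. K\"uhn, R. Mycroft and D. Osthus, An approximate version of Sumner's universal tournament conjecture, \textit{J. Combin. Theory Ser. B} 101 (2011), 415--447.
\bibitem{LC} J. Lu and Y. Chen, Multicolour oriented and directed Ramsey numbers of oriented trees, arXiv:2612.24614.
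\bibitem{N} T. Naia, Trees contained in every orientation of a graph, \textit{Electron. J. Combin.} 29 (2022).
\bibitem{R} B. Roy, Nombre chromatique et plus longs chemins d'un graphe, \textit{Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle} 1 (1967), 129--132.
\bibitem{Ta} B. Tarhini, About the existence of oriented paths with three blocks, arXiv:2312.09905.
\bibitem{T} A. Thomason, Paths and cycles in tournaments, \textit{Trans. Amer. Math. Soc.} 296 (1986), 167--180.
\end{thebibliography}

\end{document}
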